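\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\Bk}{\operatorname{Bk}}

\begin{document}

\title[Coolidge-Nagata conjecture on weighted planes]{The Coolidge-Nagata conjecture holds\\ on weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex rational cuspidal curve on a weighted projective plane, and more generally on a projective toric surface of Picard rank one, is taken to a line by some birational map onto $\PP^2$. The curve may pass through the singular points of the surface in any way. This extends the theorem of Koras and Palka for $\PP^2$. The statement fails for toric surfaces of Picard rank two.
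\end{abstract}

\maketitle

\section{Main result}

We work over $\C$, and curves are irreducible and reduced. A curve is \emph{cuspidal} if it has a single analytic branch at each point. A curve on a rational surface is \emph{rectifiable} if some birational map of the surface onto $\PP^2$ takes it to a line. According to the Coolidge-Nagata conjecture, all rational cuspidal curves in $\PP^2$ are rectifiable. Palka proved this for curves with more than four cusps \cite{Pal12} and then for curves with more than two \cite{Pal14}. Koras and Palka settled the remaining cases \cite{KP17}. On singular surfaces of Picard rank one, Kojima \cite{Koj18} studied unicuspidal curves in the smooth locus whose complements have negative logarithmic Kodaira dimension. We prove the conjecture on all weighted projective planes, with no assumption on the position of the curve.

\begin{theorem}\label{thm:main}
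Let $\bar X$ be a projective toric surface of Picard rank one, for instance $\PP(a,b,c)$. Then every rational cuspidal curve $\bar E\subseteq\bar X$ is rectifiable.
\end{theorem}

The case $\bar X=\PP^2$ is the theorem of \cite{KP17}, which we quote and do not reprove. The other cases also apply to curves whose closures in $\PP^2$ are not cuspidal.

\begin{corollary}
Let $\{f=0\}\subseteq\C^2$ be a rational cuspidal curve. If for some positive weights of the two variables the leading form of $f$ is square-free, then the curve is rectifiable.
\end{corollary}

\begin{proof}
The affine cone over the closure of the curve in $\PP(a,b,1)$ is smooth over the points at infinity. Hence the closure is normal at these points, so it is cuspidal.
\end{proof}

The Picard rank cannot be raised. There is an irreducible plane sextic with singularities $A_{18}+A_1$ \cite{ACC}. Blowing up its node gives a rational unicuspidal curve on $\F_1$. Its minimal resolution satisfies $2K+E\sim0$, so it is not rectifiable. We leave open whether Theorem \ref{thm:main} holds on non-toric log del Pezzo surfaces of rank one.

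The proof rests on two inequalities, proved in section \ref{sec:two}. The first is the logarithmic Bogomolov-Miyaoka-Yau inequality for a part of the boundary, in the spirit of \cite{Ore02}. For the second we run Palka's minimalization of $K+\frac12D$ \cite{Pal14,Pal19}, and then apply an argument of Castelnuovo-de Franchis type to $H^0(\Omega^1(\log D)\otimes K)$. This space is dual to the obstruction space studied by Flenner and Zaidenberg \cite{FZ94}. In section \ref{sec:bubbles} a cyclic cover shows that the minimalization contracts only boundary curves. Section \ref{sec:double} treats curves with only double points, and section \ref{sec:higher} treats the rest.

\tableofcontents

\section{Preliminaries}

\subsection{Open surfaces}
Our reference is \cite{Miy01}. Let $T$ be a reduced divisor on a smooth projective surface $X$ with canonical class $K$. For a component $R$ put $\beta(R)=R\cdot(T-R)$, and call $R$ a \emph{tip} if $\beta(R)\le1$. A \emph{twig} is a chain of smooth rational components with $\beta\le2$ which starts at a tip. We write $[a_1,\dots,a_k]$ for a chain with self-intersections $-a_i$, and $(a)_k$ or $a_k$ for $k$ repetitions of $a$ inside a numerical sequence.

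Let $T=T_1+\dots+T_k$ be a chain with all $T_i^2\le-2$. We write $d(T)=\det(-T_i\cdot T_j)$, $\delta(T)=1/d(T)$ and $e(T)=d(T-T_1)/d(T)$, and we denote the reversed chain by $T^t$. The number $e(T)$ grows when $T$ is prolonged. The bark of a divisor $B$ is denoted by $\Bk B$, and the positive part of a Zariski decomposition by a superscript $+$. The \emph{exceptional classes} of a birational morphism of smooth surfaces are the total transforms of the exceptional curves of its blow-ups.

Besides Kawamata-Viehweg vanishing we use two results on a simple normal crossing (snc) divisor $B$.

\smallskip
(BS) No big line bundle embeds in $\Omega^1_X(\log B)$ (Bogomolov-Sommese, see \cite[6.9]{EV92}).

(BMY) If $\kappa(K+B)\ge0$, then
$$\tfrac13((K+B)^+)^2\le\chi(X\setminus B)+\sum_G\frac1{|\Gamma_G|}.$$
Here $G$ runs over the connected components of $B$ which are minimal resolutions of quotient singularities, and $\Gamma_G$ is the local fundamental group (\cite{Lan03}, \cite[2.5]{Pal11}).

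\smallskip
For a rational tree $G$ with all self-intersections at most $-2$ we put
$$\psi(G)=\begin{cases}e(G)+e(G^t)-\delta(G)&\text{if $G$ is a chain},\\ \sum e(T),\text{ over the maximal twigs $T$ of $G$,}&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lem:psi}
\begin{enumerate}[(i)]
\item If $T_1,\dots,T_s$ are twigs of $G$ with disjoint supports, then $\psi(G)\ge\sum e(T_i)$. The inequality is strict if $G$ is a chain and $s=2$.
\item If $B$ is a disjoint union of such trees $G$ and $\kappa(K+B)\ge0$, then $(K+B)^2+\sum\psi(G)\le3\chi(X\setminus B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only chains need an argument. For $s=1$ use $e(G^t)\ge\delta(G)$. For $s=2$ we may assume that a single component separates $T_1$ from $T_2$. Then $e(G)=e(T_1)+\delta(G)d(T_2)/d(T_1)$, and symmetrically for $G^t$. So $\psi(G)\ge e(T_1)+e(T_2)+\delta(G)$.

(ii) We have $((K+B)^+)^2\ge(K+B)^2-(\Bk B)^2$. The part of $-(\Bk B)^2$ coming from $G$ is $\psi(G)+3/|\Gamma_G|$ for a chain, $\psi(G)+4/|\Gamma_G|$ for a non-cyclic quotient singularity, and $\psi(G)$ otherwise. Now apply (BMY).
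\end{proof}

\subsection{Rectifiability}

\begin{proposition}\label{prop:KM}
Let $E$ be a smooth rational curve on a smooth rational surface $X$. Assume that $E$ is not rectifiable.
\begin{enumerate}[(i)]
\item $|2K+E|\ne\emptyset$, $E^2\le-4$, $|-K|=\emptyset$ and $K^2\le-1$.
\item Contracting, as long as possible, $(-1)$-curves which meet the image of $E$ at most once gives a uniquely determined morphism $X\to S$. If $\cE$ is its set of exceptional classes, then
$$2K+E=\Lambda+\sum_{\ep\in\cE}(2-\ep\cdot E)\ep,$$
where $\Lambda$, the pullback of $2K_S+E$, is nef.
\item Put $w=K_S\cdot(K_S+E)$ and $r=\#\{\ep\in\cE:\ep\cdot E=0\}$. Then $w\ge1$ and $K\cdot(K+E)=w-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
That $|2K+E|\ne\emptyset$ and $w\ge1$ is the theorem of Coolidge and Kumar-Murthy \cite{KM83}; see also \cite[\S2.2]{Pal12}. As $|2K|=\emptyset$, the curve $E$ is not a fixed component of $|2K+E|$, so $E^2\le-4$. A member of $|-K|$ would therefore contain $E$, and $K=(2K+E)+(-K-E)$ would be effective. So $|-K|=\emptyset$, and $K^2\le-1$ by Riemann-Roch. Any curve on which $2K+E$ is negative is a $(-1)$-curve meeting $E$ at most once. Thus the formula in (ii) is the Zariski decomposition, which gives uniqueness. The last equality follows from the blow-up formula.
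\end{proof}

\subsection{Toric surfaces}
Let $\bar X$ be a singular projective toric surface of Picard rank one. Then $-K_{\bar X}$ is ample and $\chi(\bar X)=3$. Let $\wt X$ be the minimal resolution. Its exceptional divisor $\wt Q$ is a union of at most three disjoint chains. Together with three further invariant curves $L_1,L_2,L_3$, the \emph{axes}, it forms an anticanonical cycle. Put $\nu=K_{\wt X}\cdot\wt Q\ge0$.

\begin{lemma}\label{lem:toric}
\begin{enumerate}[(i)]
\item A negative curve on $\wt X$ not contained in $\wt Q$ is an axis. It is a $(-1)$-curve joining ends of two chains of $\wt Q$.
\item $K_{\wt X}^2\ge3-\nu$. If $\bar X$ has two singular points, then $K_{\wt X}^2\ge5-\nu$.
\item If $\bar X$ has one singular point, then $\wt X=\F_{\nu+2}$.
\item If $\nu=0$, then the singularities are $A_1$, $A_1+A_2$, $2A_1+A_3$ or $3A_2$, and $K_{\wt X}^2=8,6,4,3$ respectively.
\end{enumerate}
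\end{lemma}

\begin{proof}
Negative curves are invariant, and $K_{\wt X}\cdot L_i<0$ gives $L_i^2\ge-1$. An axis together with the chains it meets is not negative definite, whereas a chain $[1,a_1,\dots,a_k]$ with all $a_i\ge2$ is. This proves (i). Then (ii) follows from $K_{\wt X}^2=\sum(L_i^2+2)-\nu$. Part (iii) is read off the fan, and (iv) is the list of reflexive triangles \cite[\S8.3]{CLS}.
\end{proof}

\section{Two inequalities}\label{sec:two}

For the rest of the paper $\bar E\subseteq\bar X$ is a counterexample to Theorem \ref{thm:main}. By \cite{KP17} the surface $\bar X$ is singular. Let $\wt E$ be the proper transform of $\bar E$ on $\wt X$. It is cuspidal and meets each chain of $\wt Q$ in at most one point. It is singular by \ref{prop:KM}(i), because $-K_{\wt X}$ is effective.

Call a point \emph{special} if $\wt E+\wt Q$ is not snc there. Let $X_0\to\wt X$ be the minimal resolution of $\wt E$, and let $\pi\colon X\to X_0\to\wt X$ be the minimal log resolution of $\wt E+\wt Q$. We denote the proper transforms of $\wt E$ by $E$, and the reduced total transform of $\wt E+\wt Q$ on $X$ by $D=E+Q$. The components of $D$ form a basis of $\operatorname{Pic}X\otimes\Q$, and $Q$ is negative definite. Over each special point $q$ there is exactly one $(-1)$-curve $C_q$. It meets $E$ and has $\beta(C_q)=3$. All other components of $D$ have self-intersection at most $-2$.

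We use $S,\cE,\Lambda,w,r$ as in \ref{prop:KM}. Note that $X\to S$ factors through $X_0$. Put
$$U=X\setminus D,\qquad v=K\cdot(K+D).$$

The surface $U$ is of log general type, since $2(K+D)=(2K+E)+Q+D$ and $D$ is big. By (BMY) at most one chain of $\wt Q$ is disjoint from $\wt E$. We call it $G_0$, and put $G_0=0$ if there is none. Then $\chi(U)=1$ if $G_0=0$, and $\chi(U)=0$ otherwise.

\begin{lemma}\label{lem:lines}
Let $U'$ be obtained from $U$ by successively removing closed curves isomorphic to $\C^*$. Then $U'$ contains no curve isomorphic to $\C$, and no closed curve isomorphic to $\C^*$ whose closure meets $G_0$.
\end{lemma}

\begin{proof}
Removing such a curve would give a surface of log general type for which the right side of (BMY) is not positive. In the second case the boundary becomes connected, because $\bar E$ is ample.
\end{proof}

Let $\Psi$ be the sum of $\psi(G)$ over the connected components $G$ of $D-\sum_qC_q$.

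\begin{proposition}\label{prop:first}
If $G_0=0$, then $\Psi\le5-v$. If $G_0\ne0$, then $\Psi\le4-v$ and $v\le2$.
\end{proposition}

\begin{proof}
The divisor $B=D-\sum C_q$ contains $E$, so $\kappa(K+B)\ge0$. Let $c\ge1$ be the number of special points. Then $(K+B)^2=(K+D)^2-3c$ and $\chi(X\setminus B)=\chi(U)-c$. Moreover $(K+D)^2$ is $v-2$ in the first case and $v-4$ in the second. The bounds on $\Psi$ follow from \ref{lem:psi}(ii).

Let $G_0\ne0$. Then (BMY) gives $\sum1/|\Gamma_G|\ge c$. We have $\psi(G)\ge1/|\Gamma_G|$, with equality only for irreducible $G$. So $\Psi\le1$ would force $c=1$ and $\rho(X)=5$, contrary to $K^2\le-1$. Hence $v\le2$.
\end{proof}

A \emph{bubble} is a $(-1)$-curve outside the boundary whose intersection number with the boundary is $2$. Starting from $(X,D)$ we perform the following contractions as long as possible, each time replacing the boundary by its image. We begin with (a) if $X$ contains a bubble.
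\begin{enumerate}[(a)]
\item Contract a bubble.
\item Contract a boundary $(-1)$-curve with $\beta=2$.
\item Contract a boundary $(-1)$-curve with $\beta=3$ together with a twig of $(-2)$-curves meeting it.
\end{enumerate}
Let $\varphi\colon(X,D)\to(Y,D_Y)$ be the result. It does not contract $E$, by \ref{prop:KM}(i). By \ref{lem:lines} a bubble meets the boundary in two distinct points. So the boundary has only double points throughout, and each step creates one. The bubbles contracted therefore lift to disjoint bubbles $A_1,\dots,A_n$ on $X$, which do not meet $G_0$.

Put $D'=D+\sum A_i$, and define the \emph{weight} of a class $\ep$ as $(K+D')\cdot\ep$. The exceptional classes of $\varphi$ have weight $0$ or $1$. Let $z$ be the number of those of weight $0$, and let $Z_0$ be their sum.

Put $\Theta=G_0$ if $G_0$ consists of $(-2)$-curves, and $\Theta=0$ otherwise. Thus $\Theta=\lfloor\Bk D\rfloor$. Define
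$$M=2K+D-\Theta,\qquad M_Y=\varphi_*M,\qquad M_0=\varphi^*M_Y=2K+D'-\Theta-Z_0.$$
By \ref{lem:lines} and \cite[2.3.11]{Miy01} the divisor $K+D-\Bk D$ is nef and big, so $M$ has no higher cohomology. The steps above change neither $h^0$ nor $\chi$ of this divisor. Hence
$$p:=h^0(M_Y)=\chi(M_Y)=\chi(M).$$
Here $p=v$, except that $p=v-1\le1$ when $G_0\ne\Theta$. Since $M_0\cdot Z_0=(K+D')\cdot Z_0=0$, we also have
\begin{equation}\label{eq:KM0}
K\cdot M_0=(K-Z_0)\cdot M_0=K^2+z+v-n.
\end{equation}

Let $\Delta$ be the union of the maximal twigs of $(-2)$-curves of $D_Y-\Theta$. If $G_0=[(2)_k,3]$ with $k\ge0$, we include all of $G_0$ in $\Delta$. On each chain of $\Delta$ the divisor $M_Y$ has degree $-1$ on the first component and $0$ on the others. Let $B$ be the $\Q$-divisor supported on $\Delta$ with the same degrees. Its coefficients lie in $(0,1)$.

\begin{lemma}\label{lem:nef}
The divisor $P=M_Y-B$ is nef. It is either big or numerically trivial.
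\end{lemma}

\begin{proof}
Suppose $P\cdot R<0$ for a curve $R$. As $M_Y$ is effective, $R+\Delta+\Theta$ is negative definite.

If $R\not\subseteq D_Y$, then $R$ is a $(-1)$-curve. Each coefficient of $B$ is at most the corresponding diagonal entry of the inverse of minus the intersection matrix of $\Delta$. So negative definiteness gives $B\cdot R<1$, and hence $M_Y\cdot R\le0$. If $R$ meets $\Theta$, then it meets it once and misses $\Delta$, so $M_Y\cdot R\le-1$. In both cases $R\cdot D_Y\le2$. By \ref{lem:lines} step (a) applies, a contradiction.

If $R\subseteq D_Y$, let it meet the chains $\Delta_1,\dots,\Delta_j$ of $\Delta$. Then
$$K_Y\cdot R+2p_a(R)-2+(\beta(R)-j)+\sum_{i=1}^j(1-\delta(\Delta_i))<0.$$
If $\beta(R)=j$, then $R\subseteq G_0$ by negative definiteness. The inequality gives $G_0=[(2)_k,3]$, so $R\subseteq\Delta$, which is false. Thus $\beta(R)>j$. If $K_Y\cdot R\ge0$, the inequality puts $R$ in a twig of $(-2)$-curves, again false. So $R$ is a $(-1)$-curve with $j\le1$ and $\beta(R)\le j+2$. It is not a tip, since $M_Y\cdot R=-2$ would give $h^1(M_Y)\ne0$. Hence (b) or (c) applies, a contradiction.

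Finally, on $X$ we have $P^2=P\cdot M=P\cdot(2K+E)+P\cdot Q$. If $P^2=0$, then $P$ is orthogonal to all components of $Q$. Their orthogonal complement is a positive definite line, so $P\equiv0$.
\end{proof}

Put $\Omega=\Omega^1_X(\log D')$.

\begin{lemma}\label{lem:forms}
Let $Z$ be a sum of distinct exceptional classes of $\pi$, or of $\varphi$, with total weight $k$. Let $L=K-Z$ or $L=K-Z-\Theta$. Then $\chi(\Omega\otimes L)=v-k$ and $H^2(\Omega\otimes L)=0$. In particular, $Z-K$ is not big if $k<v$.
\end{lemma}

\begin{proof}
Riemann-Roch gives $\chi(\Omega\otimes L)=\chi(L)+\chi(K+D'+L)-\chi(U)=v-k$. The dual of $H^2(\Omega\otimes L)$ consists of logarithmic vector fields with poles along $Z+\Theta$. Such a field is regular and tangent to the boundary on $\bar X$, respectively on $Y$ with $\Theta$ contracted. It vanishes, because the surface $X\setminus D'$ is of log general type and so has a finite automorphism group \cite[11.12]{Iit82}. The last claim follows from (BS).
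\end{proof}

\begin{proposition}\label{prop:second}
We have $K^2+z\ge n-v-1$. If $n\ge1$, then $K^2+z\ge-2$.
\end{proposition}

\begin{proof}
If $G_0=0$, then (BMY) for $D'$ gives $v+n\le5$. The inequality is strict for $n=1$, since $D'$ then has a tip. If $G_0\ne0$, then $v\le2$. So for $n\ge1$ we have either $v\le n+1$ or $(v,n)=(3,1)$. By \eqref{eq:KM0} it suffices to show that $K\cdot M_0\ge-1$, and that $K\cdot M_0\ge0$ when $(v,n)=(3,1)$.

If $P\equiv0$, then $K\cdot M_0=K_Y\cdot B\ge0$. So let $P$ be big. Kawamata-Viehweg vanishing gives
\begin{equation}\label{eq:KV}
h^0(K+M_0)=p+K\cdot M_0.
\end{equation}
We may therefore assume $p\ge2$. Then $p=v$ and $\Delta$ consists of $(-2)$-curves.

\smallskip\noindent\emph{Step 1. If $M_0\sim Z+R$ with $Z$ and $R$ effective and nonzero, then $Z\cdot R\ge1$.}

Write $Z\equiv xP+Z_1+Z_2$, where $Z_1$ lies in the span of $\Delta$ and $Z_2$ is orthogonal to $P$ and $\Delta$ (we pull back to $X$). Then $0\le x\le1$ and
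$$Z\cdot R=x(1-x)P^2+Z_1\cdot(B-Z_1)-Z_2^2.$$
On each chain of $\Delta$, $Z_1$ lies in the dual of the root lattice, and $B$ is a shortest nonzero vector of that dual. So all three terms are non-negative. If they all vanish, then $Z$ or $R$ is numerically equivalent to the part of $B$ on some of the chains. This is impossible for a nonzero effective integral divisor, since $B$ has negative definite support and fractional coefficients.

\smallskip
Put $L=K-Z_0-\Theta$ and $V=H^0(\Omega\otimes L)$. By \ref{lem:forms} $\dim V\ge v$. Let $\omega\in V$ be nonzero, with divisor of zeros $Z$. Put $N=L-Z$ and $R=M_0-Z=K+D'+N$. For a finite scheme $W$ of length $|W|$ there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\mathcal O(-N)\to\Omega\to\mathcal I_W(R)\to0.
\end{equation}

\smallskip\noindent\emph{Step 2. If $\chi(N)\ge2$, then $h^0(R)=\chi(R)\ge\chi(N)-1+n$.}

The components of $D'$ are rational and span $H^2(X,\Q)$. The residue sequence therefore gives $h^0(\Omega)=n$ and $h^1(\Omega)=h^2(\Omega)=0$. Also $h^2(-N)=h^0(K+N)=0$. Hence $\mathcal I_W(R)$ and $R$ have no higher cohomology, and
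$$\chi(-N)=n+|W|-\chi(R).$$
Comparing second Chern classes gives $N\cdot R=|W|-\chi(U)$, that is,
$$N\cdot D'=|W|-\chi(U)+2-2\chi(-N).$$
The class $-N$ has positive degree on the pullback of an ample divisor on $\bar X$, so $N^2\le0$ by (BS). As $N^2=\chi(N)+\chi(-N)-2$, we get $\chi(-N)\le0$, and so $N\cdot D'>0$. If $N^2=0$, then $-N-xD'$ has positive square for small $x>0$, which makes $-N$ big. Hence $N^2<0$, that is, $\chi(-N)\le1-\chi(N)$. This is the claim.

\smallskip\noindent\emph{Step 3.} Put $h=h^0(K+R)$. Twisting \eqref{eq:seq} by $L$ and by $K$, and using \ref{lem:forms}, we see that $h^0(Z)$, $\chi(Z)$ and $\chi(N)$ are all at least $v-h$.

Suppose $h\le v-2$. Then $Z\ne0$, and $R$ is effective by Step 2. Moreover $R\ne0$, since $-N$ is not big. Steps 1 and 2 give
$$v=\chi(Z)+\chi(R)-1+Z\cdot R\ge2(v-h)-1+n,$$
so $2h\ge v-1+n$. It follows that $h\ge1$ in all cases. Hence
$$h^0(K+M_0)\ge h^0(Z)+h-1\ge v-1,$$
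and $K\cdot M_0\ge-1$ by \eqref{eq:KV}.

If $(v,n)=(3,1)$, the same argument gives $h\ge2$ for every $\omega$. If $h^0(Z)\ge2$ for some $\omega$, then $h^0(K+M_0)\ge3$. Otherwise linearly independent elements of $V$ have nonzero wedge product. For a three-dimensional subspace $V'\subseteq V$ the space $\bigwedge^2V'$ then embeds in $H^0(L+M_0)\subseteq H^0(K+M_0)$. In both cases $K\cdot M_0\ge0$.
\end{proof}

\section{Bubbles}\label{sec:bubbles}

By the \emph{multiplicities} of $\wt E$ we mean those of its proper transforms at the centers of $X_0\to\wt X$.

\begin{lemma}\label{lem:cover}
Assume that $K_S^2=-1$ and that every $\ep\in\cE$ with $\ep\cdot E=1$ is supported on $D'$. Then no multiplicity of $\wt E$ equals $2$.
\end{lemma}

\begin{proof}
Otherwise $X_0$ contains an exceptional $(-1)$-curve $\ell$ simply tangent to $E$. Since $(2K_{X_0}+E)\cdot\ell=0$, it is disjoint from the curves contracted by $X_0\to S$, by \ref{prop:KM}(ii). Contract its image on $S$. We get a surface $S'$ with $K_{S'}^2=0$, on which $E$ becomes a curve $F$ with one ordinary cusp.

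By Riemann-Roch there is $F'\in|-K_{S'}|$. It does not contain $F$, because $2K_{S'}+F$ is effective. Thus $0\ge K_{S'}\cdot F=-E_S^2-4\ge0$, so $K_{S'}\cdot F=F^2=0$. By the Hodge index theorem $F\sim mF'$ for an integer $m\ge2$. Then $F$ and $mF'$ are fibers of a fibration with connected fibers. So $h^0(iF')=1$, and hence $h^1(iF')=0$, for $0\le i<m$.

Let $T$ be a smooth equivariant projective model, dominating $X$, of the cyclic cover of $S'$ branched along $F$. We take the cover of degree $2$ if $m$ is even and of degree $m$ if $m$ is odd. For $i=\lfloor m/2\rfloor$ and $i=\lceil m/2\rceil$ the ratio $i/m$ is smaller than $5/6$, the log canonical threshold of the cusp. So the sheaves $\mathcal O(K_{S'}+iF')=\mathcal O((i-1)F')$ are the eigensheaves of the direct image of $\omega_T$ for a faithful character $\xi$ and its conjugate (cf.\ \cite[\S3]{EV92}). Hence
$$H^1(T)_\xi=0,\qquad h^{2,0}(T)_\xi=h^{0,2}(T)_\xi=1.$$

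The total transform of $F$ on $X$ is supported on $D'$ by assumption. So the branch curves of $T\to\bar X$ are $\bar E$ and the images of some of the $A_i$. Their complement in $\bar X$ is affine with Euler characteristic $1$. Let $T^\circ$ be its normalization in $\C(T)$. This is an affine surface with quotient singularities, and the group acts on it freely outside a finite set. Therefore
$$\dim H^2(T^\circ)_\xi\le1+\dim H^1(T^\circ)_\xi.$$

The space $H^1(T^\circ)_\xi$ consists of the $\xi$-equivariant relations between the classes of the curves at infinity. A curve dominating a branch curve is fixed by a nontrivial subgroup, so it occurs in no such relation. The other curves at infinity are contracted in $\bar X$, so they are independent. Thus $H^1(T^\circ)_\xi=0$. But $H^{2,0}(T)\oplus H^{0,2}(T)$ embeds in $H^2(T^\circ)$, so $\dim H^2(T^\circ)_\xi\ge2$, a contradiction.
\end{proof}

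\begin{proposition}\label{prop:nobubble}
We have $n=0$. In particular, every $(-1)$-curve $A\not\subseteq D$ on $X$ satisfies $A\cdot D\ge3$.
\end{proposition}

\begin{proof}
Suppose $n\ge1$. We assign an element of $\cE$ to each of the $z$ classes $\ep$ occurring in $Z_0$. If $\ep\cdot E\le1$, then $\ep$ itself belongs to $\cE$, because the blow-ups of $\varphi$ with this property can be undone first. Otherwise $E$ has a double point at the center of $\ep$, and no other boundary component passes through that center. The support of $\ep$ is then a negative definite connected component of $D'-E$. It contains no $A_i$, since curves on $\bar X$ have positive self-intersection. So it is $\pi^{-1}(q)$ for a cusp $q\notin\wt Q$, and we assign to $\ep$ the class $C_q$, which has positive weight.

The assignment is injective and its values are supported on $D'$. Let $\cE'\subseteq\cE$ be the complement of its image. By \ref{prop:second}
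$$-2\le K^2+z=K_S^2-\#\cE'\le-1-\#\cE'.$$

We claim that $\cE'$ contains a class supported on $D'$. This is clear if some $C_q$ is not in the image. Otherwise no special point lies on $\wt Q$, and $\pi$ is an isomorphism near $A_1$. By \ref{lem:toric}(i) $A_1$ joins two chains of $\wt Q$ into a chain $G$ which is not negative definite. The curve $E$ meets $G$ twice, on distinct components.

Contract $(-1)$-curves of $G$ meeting $E$ at most once, as long as possible. No curve of non-negative self-intersection appears in the chain, since $2K+E$ would be negative on it. If some contracted curve meets $E$ and is not an end of the chain, then its class has positive weight and lies in $\cE'$. If not, a component meeting $E$ twice can only be an end. The final chain then has at most one $(-1)$-curve, at an end, so it is negative definite. This is impossible, and the claim follows.

Hence $\#\cE'=1$, $K_S^2=-1$, and all of $\cE$ is supported on $D'$. By \ref{lem:cover} the last multiplicity $\tau$ of a cusp of $\wt E$ is at least $3$. But over this cusp $X\to X_0$ has at least $\tau-1\ge2$ exceptional classes of positive weight, and they all lie in $\cE'$. This is a contradiction.
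\end{proof}

\section{Double points}\label{sec:double}

We now have $D'=D$. The weight of an exceptional class of $\pi$ is the multiplicity of the reduced boundary at its center, minus $2$. Let $\sigma$ be the number of multiplicities $m_i$ of $\wt E$. Put $u=-K_{X_0}^2=\sigma-K_{\wt X}^2$, and let $-\gamma$ be the self-intersection of $E$ on $X_0$. Then
\begin{equation}\label{eq:mult}
\gamma=u+w-r+2,\qquad\sum m_i=-K_{\wt X}\cdot\wt E+\gamma-2,\qquad\sum m_i^2=\wt E^2+\gamma.
\end{equation}

Call a special point \emph{simple} if it is a double point of $\wt E$ outside $\wt Q$, and put $t_q=0$ for such a point. For any other special point let $t_q\ge1$ be the number of exceptional classes of $X\to X_0$ over $q$ which have positive weight. Write $K\cdot Q=\nu+\sum\lambda_q$, where $\lambda_q$ is the change caused by the blow-ups over $q$.

If $\wt E$ is smooth at $q$, then $\lambda_q=t_q$. If $q$ is a cusp, then
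$$\lambda_q=s_q-1+\mu_q.$$
Here $s_q$ is the number of satellite centers over $q$, that is, centers lying on two exceptional curves of $\pi$. The number $\mu_q$ is the sum of the multiplicities of the proper transforms of $\wt Q$ at the centers over $q$. Thus $\lambda_q=0$ for simple points and $\lambda_q\ge1$ for the others. Put $t=\sum t_q$ and $\lambda=\sum\lambda_q$.

\begin{lemma}\label{lem:num}
We have $v=w-r+\nu+\lambda$ and $r+1\le u\le v+1-t$. If some multiplicity of $\wt E$ equals $2$, then $u\ge r+2$.
\end{lemma}

\begin{proof}
The equality is \ref{prop:KM}(iii). As $n=0$, the exceptional classes of $\varphi$ are exceptional classes of $\pi$. Those of weight $0$ either belong to $X\to X_0$ or come from the first blow-up at a simple point. Over a simple point $X\to X_0$ has exactly one class of positive weight. So $K^2+z\le-u-t$, and \ref{prop:second} gives the upper bound. The lower bound follows from $K_S^2\le-1$. If $u=r+1$, then the assumptions of \ref{lem:cover} hold.
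\end{proof}

\begin{proposition}\label{prop:double}
The curve $\wt E$ has a point of multiplicity at least three.
\end{proposition}

\begin{proof}
Suppose all $m_i=2$. Then $2K_{X_0}+E$ is the pullback of $J=2K_{\wt X}+\wt E$. A $(-1)$-curve on $X_0$ disjoint from $E$ would map to a curve on which $J$ is negative, hence to an axis disjoint from $\wt E$. This contradicts \ref{prop:nobubble}. Therefore $r=0$ and $J\cdot L_i\ge-1$. By \ref{lem:toric}(i) there are no more negative axes than chains $\wt Q_i$ of $\wt Q$. So
$$1+\nu+\lambda-t\ge u-w=-K_{\wt X}\cdot J\ge2\nu+\sum_i(\wt E\cdot\wt Q_i-1).$$

We deduce that $\nu\le1$ and $\lambda\le t$. If $G_0\ne0$, this follows from $v\le2$. Let $G_0=0$. For a special point $q\in\wt Q_i$ the number $\wt E\cdot\wt Q_i-1-\lambda_q+t_q$ is positive, and it equals $\lambda_q$ if $q$ is a cusp. So the inequality gives $\nu\le1$, and $\lambda_q\le1$ for cusps on $\wt Q$, as required.

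Put $v'=w+\nu=v-\lambda$ and $y=K_{\wt X}^2\ge3-\nu$. Then $u\le1+v'$ and $\sigma\le y+1+v'$. Write $-K_{\bar X}\equiv\alpha\bar E$, where $0<\alpha\le\frac12$, and put $\theta=\frac12-\alpha$. We have
$$\theta=\frac{x}{4K_{\bar X}^2+2x},\qquad\text{where }x=-K_{\bar X}\cdot(2K_{\bar X}+\bar E)\le u-w\le1+\nu.$$
Moreover $K_{\bar X}^2\ge y$, strictly if $\nu=1$. Hence
$$\theta(2\sigma+v')\le\frac{(1+\nu)(2y+2+3v')}{4y+2+2\nu}\le v'.$$
The first inequality is strict if $\nu=1$, and the second is strict if $\nu=0$.

For a cusp $q$ with $k$ multiplicities put $\rho_q=\lfloor\theta(2k+1)\rfloor\le k$. Any $v'$ or fewer of these integers have sum less than $v'$. Therefore $\sum\rho_q<v'$.

Let $\ep_1,\dots,\ep_{k+2}$ be the exceptional classes over such a cusp. Let $Z'$ be the sum of the divisors $\ep_{\rho_q+2}+\dots+\ep_k+\ep_{k+2}$ over all cusps with $\rho_q<k$, and let $Z$ be the sum of the remaining exceptional classes of $\pi$. The weight of $Z$ is at most $\sum\rho_q+\lambda<v$. So $Z-K=-\pi^*K_{\wt X}-Z'$ is not big, by \ref{lem:forms}.

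On the other hand, consider the exceptional curves over a cusp with $\rho_q<k$. Their coefficients in $Z'$ are $\max(i-\rho_q-1,0)$ for $i\le k$, then $k-\rho_q-1$ and $2k-2\rho_q-1$. Their coefficients in $\pi^*\wt E$ are $2i$, $2k+1$ and $4k+2$. Since $\rho_q+1>\theta(2k+1)$, we get $Z'\le\alpha'\pi^*\wt E$ for some $0<\alpha'<\alpha$. Thus $Z-K$ is numerically the sum of an effective divisor and the pullback of $(\alpha-\alpha')\bar E$. So it is big, a contradiction.
\end{proof}

\section{Points of higher multiplicity}\label{sec:higher}

Fix a cusp $q\in\wt E$ of multiplicity at least three. The \emph{type} of a cusp is its sequence of multiplicities, with the ones omitted. By the Euclidean algorithm the types with $s_q=2$ are $(3_k)$, $(3_k,2)$ and $(4_k,2_l)$. Those with $s_q=3$ are
\begin{gather*}
(4_k),\quad(4_k,3),\quad(5_k,2_2),\quad(5_k,3,2),\quad(6_k,3_l),\quad(6_k,3_l,2),\\
(6_k,2_l),\quad(6_k,4,2_l),\quad(8_k,4_l,2_j).
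\end{gather*}

Let $\tau\ge2$ be the last multiplicity at $q$. The curve $C_q$ meets two connected components $G'$, $G''$ of $Q-C_q$. The first begins with the twig $[(2)_{\tau-1}]$. The second meets $C_q$ in a curve $\ell$ with $\ell^2=-\tau-1$. There are two possibilities:
\begin{itemize}
\item $t_q=\tau-1$ and $G'=[(2)_{\tau-1}]$. All multiplicities at $q$ are then divisible by $\tau$.
\item $t_q=\tau$, the twig is followed in $G'$ by a curve of self-intersection at most $-3$, and $\ell$ is a tip of $G''$.
\end{itemize}
Put $\psi_q=\psi(G')+\psi(G'')$, and define $\psi_{q'}$ in the same way for every special point $q'$. All estimates of $\psi$ below come from \ref{lem:psi}(i). For cusps outside $\wt Q$ we have
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\text{type}&(2_k)&(3_k)&(3_k,2)&(4_k,2_l)\\\hline
\psi_q&\ge\frac56&1+\frac{4k-3}{3k+1}&\frac13+\frac{5k-1}{3k+2}&\ge1+\frac{2k-1}{2k+1}+\frac{l-2}{2l-3}
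\end{array}
\end{equation}
and in the last column $\psi_q>\frac43$.

A chain $\wt Q_i$ of $\wt Q$ with no special point on it contains a twig of $D-\sum C_{q'}$. In this way it \emph{contributes} at least $1/(K_{\wt X}\cdot\wt Q_i+2)$ to $\Psi$. For the types $A_2$ and $A_3$ it contributes at least $\frac23$ and $\frac34$.

\begin{lemma}\label{lem:v23}
We have $r\le v-2$, $\psi_q>\frac{11}{12}$ and $v\le3$. If $t\ge2$, then $r=0$.
\end{lemma}

\begin{proof}
If $t=1$, then $\tau=2$. So \ref{lem:num} gives $r\le v-2$ in all cases. Since $v\le4$ by \ref{prop:first}, we get $\nu+\lambda\le5$, and so $K\cdot(G'+G'')\le6$.

If $t_q=\tau-1\ge2$, then $\psi(G')\ge1$. If $t_q=1$, then $\psi(G')=\frac12$, and $G''$ has two disjoint tips and contains $\ell=[3]$. So $\psi(G'')\ge\frac14+\frac15$. If $t_q=\tau$, then $\psi(G'')\ge1/(\tau+1)$ and $\psi(G')>1-1/\tau$, which suffices for $\tau\ge3$. For $t_q=\tau=2$ we have $K\cdot G'\le5$, so $\psi(G')\ge\psi([2,7])=\frac8{13}$. Thus $\psi_q>\frac{11}{12}$.

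Suppose $v=4$. Another special point would contribute at least $\frac18$ to $\Psi$. If there is none, then $D-C_q$ has a tip outside $G'+G''$, equal to $E$ or lying in $\wt Q$. It contributes at least $\frac1{11}$, because $\nu\le4$ and $\gamma+\tau\le u+t+6\le11$. Either way $\Psi>1$, contrary to \ref{prop:first}.

Suppose $t\ge2$ and $r=1$. Then $v=3$ and $t=u=2$, so no multiplicity equals $2$. Hence $q$ is the only special point and $\tau=3$. The morphism $X_0\to S$ contracts a single curve $A$, and $2K_{X_0}+E=\Lambda+2A$. On $X_0$ we have $E\cdot\ell=3$, and $E\cdot R\le1$ for the other components $R$ of $Q$. So $A\cdot\ell=0$ and $A\cdot R\le K_{X_0}\cdot R$. Summing gives $A\cdot D\le\nu+\lambda-1\le2$, contrary to \ref{prop:nobubble}.
\end{proof}

It follows that $\nu+\lambda\le v-1$, unless $t=r=1$, $u=v=3$ and $\nu+\lambda=3$.

\begin{lemma}\label{lem:Fb}
If $\wt X=\F_b$, then $t\ge2$.
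\end{lemma}

\begin{proof}
Suppose $t=1$, so that all $m_i$ are even. Let $a$ be the degree of $\wt E$ over the base of the ruling, and let $j=\wt E\cdot\wt Q$. Then $\wt E^2=ba^2+2aj$ and $-K_{\wt X}\cdot\wt E=(b+2)a+2j$. By \eqref{eq:mult} and \ref{lem:num}
$$\gamma\equiv-ba^2-2aj\pmod4,\qquad5\le\gamma=u+v+4-b-\lambda,\qquad u\le v.$$

If $j=0$, then $v=2$. So $b=2$ and $\gamma=5$, which violates the congruence. If $j=1$, then $b\le4$ and $\gamma\le9-b$. But the congruence makes $\gamma$ divisible by $4$ for $b=2$, congruent to $0$ or $3$ for $b=3$, and even for $b=4$.

Thus $q\in\wt Q$, so $j$ is even and $\lambda\ge2$. This leaves $u=3$, $\lambda=2$ and $(b,\gamma)=(2,6)$ or $(3,5)$. Then $\sigma=11$, the type of $q$ is $(4_k,2_l)$, and $j=4$. Eliminating $k$ from \eqref{eq:mult} gives $a^2-8a+11=0$, respectively $3a^2-22a+27=0$. Neither has an integral root.
\end{proof}

If $\nu=0$, then
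\begin{equation}\label{eq:rankone}
(K_{\wt X}\cdot\wt E)^2=K_{\wt X}^2(\wt E^2+\eta),\qquad\text{where }\eta=\bar E^2-\wt E^2.
\end{equation}
When $\wt E$ meets a single component of a chain $A_1$ or $A_2$, with intersection number $j$, that chain adds $j^2/2$, respectively $2j^2/3$, to $\eta$.

\begin{lemma}\label{lem:v3}
We have $v=3$. Hence $G_0=0$ and $\Psi\le2$.
\end{lemma}

\begin{proof}
Suppose $v=2$. Then $r=\nu=0$ and $w=\lambda=1$, so $q\notin\wt Q$. By \ref{lem:num} either $q$ has type $(4_k,2_l)$ and $u=2$, or $q$ is the only cusp, has type $(3_k)$, and $u=1$. On $\F_2$ the first case is excluded by \ref{lem:Fb}. The second gives $K_{\wt X}\cdot\wt E=-25$, whereas $K_{\F_2}$ is even.

In both cases $\psi_q>\frac43$. So $G_0\ne0$ would give $\Psi>\frac43+1$, and three singular points would give $\Psi>\frac43+\frac74$. Both contradict \ref{prop:first}.

It remains to consider $A_1+A_2$ with $G_0=0$. These chains contribute $\frac76$, and $\eta=\frac76$. In the second case $q$ has type $(3_7)$, so $\psi_q>2$ and $\Psi>3$. In the first case $\sigma=8$, and \eqref{eq:rankone} reads $(2k+13)^2=72k+169$. So $k=5$, and the cusps are $(4_5,2_3)$, or $(4_5,2_2)$ and $(2)$. Again $\Psi>3$ by \eqref{eq:table}, a contradiction.
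\end{proof}

\begin{lemma}\label{lem:onQ}
The point $q$ lies on $\wt Q$.
\end{lemma}

\begin{proof}
Suppose not. Assume first that $\bar X$ has at least two singular points.

If $\nu=0$, the chains of $\wt Q$ contribute at least $\frac76$, so $\Psi>\frac{11}{12}+\frac76>2$. This also holds if one of them carries a special point $q'$, since then $\lambda_{q'}=1$ and $\psi_{q'}\ge\frac23$.

If $\nu\ge1$, then $\lambda=1$ or $t=1$, so no special point lies on $\wt Q$. For $\nu=2$ we have $t=\lambda=1$, so $q$ has type $(4_k,2_l)$ and $\Psi>\frac43+\frac23$. For $\nu=1$ the chains contribute at least $\frac56$. Hence $\psi_q\le\frac76$ and $q$ is the only cusp. As $\sigma\ge3$, the table \eqref{eq:table} excludes $\lambda=1$. So $\lambda=2$ and $t=1$. Then $G'$ contributes $\frac12$, and the two twigs of the first Puiseux pair contribute at least $\frac{11}{15}$. This gives $\psi_q>\frac76$, a contradiction.

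Now let $\wt X=\F_b$. By \ref{lem:Fb} $t\ge2$, so $\nu+\lambda\le2$. Either $\wt Q$ contributes at least $\frac13$, or $b=2$ and $\wt Q$ carries a special point $q'$ with $\lambda_{q'}=1$. In the latter case $\psi_{q'}=\frac34$ if $\wt E$ is smooth at $q'$, and $\psi_{q'}\ge\frac98$ otherwise. A second cusp outside $\wt Q$ would add at least $\frac56$. So $\Psi\le2$ implies that $q$ is the only cusp, and it has $\sigma\ge9$ multiplicities.

If $t_q=1$, then $q'$ exists and $\Psi>\frac43+\frac34$. Let $t_q\ge2$. Either $\psi(G')\ge1$, or the twigs $[(2)_{\tau-1}]$ and $\ell$ together contribute at least $\frac56$. In addition, a cusp with one Puiseux pair has the twig $[(2)_5]$, which contributes $\frac56$. The remaining types are $(6_k,3_l)$ and $(6_k,3_l,2)$, where the two twigs of the first pair contribute at least $\frac56$. So $\psi_q\ge\frac53$. The rest of $\Psi$ is greater than $\frac13$, coming from $q'$ or from the chain $E+\wt Q$. This is a contradiction.
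\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \ref{lem:v3} and \ref{lem:onQ} we have $v=3$, $\Psi\le2$ and $\lambda_q\ge2$. All other special points are simple, since $\lambda\le2$ or $t=1$.

\smallskip\noindent\emph{Case 1. $t\ge2$.}

Then $r=\nu=0$, $w=1$ and $u\le2$. The cusp $q$ has type $(3_k)$ or $(3_k,2)$, and $\mu_q=1$. In both cases $\psi_q>1$, the smallest value being $\psi([3])+\psi([2,4])=\frac{22}{21}$. So $\bar X$ has at most two singular points. Let $a$ be the number of multiplicities equal to $2$. By \eqref{eq:mult} and \eqref{eq:rankone}
$$(2u-1-a)^2=K_{\wt X}^2(3-4u+a+\eta),$$
where $(K_{\wt X}^2,\eta)$ is $(8,\frac92)$, $(6,\frac{31}6)$ or $(6,\frac{13}2)$. For $u=1$ we have $a=0$ by \ref{lem:num}, and there is no solution. For $u=2$ there are two solutions with $a<\sigma$.

The first is a cusp $(3_8)$ on the chain $A_2$ of $A_1+A_2$. Here $\Psi\ge1+\frac14+\frac12+\frac12>2$.

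The second has $\wt X=\F_2$ and $a=1$. The cusps $(3_9)$ and $(2)$ give $\Psi\ge1+\frac14+\frac13+\frac56>2$. So $q$ has type $(3_9,2)$. Then $E^2=-7$ on $X$ and $-K_{\bar X}\equiv\frac4{13}\bar E$. The first exceptional class $\ep_1$ over $q$ has weight $2$, so $\ep_1-K$ is not big by \ref{lem:forms}. Write it in the basis of components of $D$. The coefficient of $E$ is $\frac4{13}$. Since $(\ep_1-K)\cdot E=-2$, the coefficient of $C_q$ is $\frac2{13}$. The class has non-positive degree on every component of the negative definite divisor $Q-C_q$, so all its coefficients are positive. Hence it is big, a contradiction.

\smallskip\noindent\emph{Case 2. $t=1$.}

By \ref{lem:Fb} the union $\wt Q'$ of the chains of $\wt Q$ not containing $q$ is nonempty. Put $\nu'=K_{\wt X}\cdot\wt Q'$. Then $\nu'\le\nu\le1$, $G'=[2]$ and $K\cdot G''\le4-\nu'$.

If $\nu'=0$, two tips of $G''$ give $\psi_q>1$. If $\nu'=1$, then $q$ has type $(4_k,2_l)$ and $\mu_q=1$. So $G''$ has a tip $[2]$, and $\psi_q\ge\frac54$. In both cases a third singular point of $\bar X$, or a second cusp, would give $\Psi>2$.

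Thus $\wt Q'$ is a single chain, and $q$ has $\sigma\ge5-\nu+u\ge7$ multiplicities. If $\nu=0$, then $\sigma\ge8$. On $X$ we have $-E^2=\gamma+2\le8-\nu$. Hence
$$\psi(E+\wt Q')\ge\psi([8,2])=\tfrac35\ \text{ if }\nu'=0,\qquad\psi(E+\wt Q')\ge\psi([7,3])=\tfrac9{20}\ \text{ if }\nu'=1.$$
It remains to show that $\psi(G'')+\psi(E+\wt Q')>\frac32$.

Suppose $G''$ is not a chain. Three of its tips contribute at least $\frac13+\frac13+\frac14$ if $\nu'=0$, and at least $\frac12+\frac13+\frac14$ if $\nu'=1$. This is enough.

Suppose $G''$ is a chain. Then $\mu_q=1$, and $q$ has type $(4_k,2_2)$, $(6_k,2_3)$ or $(6_k,4,2_2)$ with $k\ge5$. The last two types occur only for $\nu=0$. The chain $G''$ consists of the proper transform of $\wt Q-\wt Q'$ followed, respectively, by
$$[(2)_{k-1},3,3,2],\qquad[(2)_{k-1},4,3,2,2],\qquad[(2)_{k-1},3,2,3,3].$$
At the right end we have a twig with $e$ equal to $\frac35$, $\frac23$ or $\frac5{13}$ respectively. At the left end we have a twig with $e\ge\frac5{11}$ if $\wt Q-\wt Q'$ is of type $A_1$, with $e\ge\frac35$ if it is of type $A_j$ for $j\ge2$, and with $e\ge\frac5{16}$ otherwise. So the sum in question is at least
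$$\begin{array}{ll}
\frac5{13}+\min\left(\frac5{11}+\frac23,\ \frac35+\frac35\right)&\text{if }\nu=0,\\[3pt]
\frac35+\frac5{16}+\frac35&\text{if }\nu=1,\ \nu'=0,\\[3pt]
\frac35+\frac5{11}+\frac9{20}&\text{if }\nu=\nu'=1.
\end{array}$$
Each of these exceeds $\frac32$. Hence $\Psi>2$, and this contradiction completes the proof.
\end{proof}

\end{document}
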